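\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\piet}{\pi_1^{\textsf{\'et}}}
\newcommand{\piF}{\pi_1^{F\textsf{-div}}}
\newcommand{\piprs}{\pi_1^{\mathsf{prs}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ch}{ch}
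\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The relative Gieseker problem without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon X\to Y$ be a dominant morphism of normal, not necessarily proper, varieties over an algebraically closed field of positive characteristic. We prove that $f$ induces an isomorphism of \'etale fundamental groups if and only if it induces an equivalence on potentially regular singular $F$-divided bundles. On a proper variety all $F$-divided bundles are of this kind. This removes the assumptions of projectivity and smoothness from a theorem of A.~Langer, and weakens surjectivity of $f$ to dominance. The main new ingredient is a recurrence argument for Frobenius pullbacks of parabolic bundles, which works for arbitrary $p$-adic exponents.
\end{abstract}

\section*{Introduction}

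Let $f\colon X\to Y$ be a morphism of smooth complex varieties inducing an isomorphism of \'etale fundamental groups. By A.~Grothendieck's theorem on representations of finitely generated groups \cite{Gr}, pullback by $f$ is an equivalence on complex local systems. By P.~Deligne's Riemann--Hilbert correspondence \cite{De}, it is therefore an equivalence on integrable connections with regular singularities. Properness plays no role here, except that on a proper variety the regularity condition is empty. We prove an analogue of this statement for dominant morphisms in positive characteristic.

Throughout the paper $k$ is an algebraically closed field of characteristic $p>0$, a variety is an integral separated $k$-scheme of finite type, and $F$ is the absolute Frobenius. The role of connections is played by \emph{$F$-divided bundles} $\EE=\{E_n\}_{n\ge 0}$, that is, sequences of vector bundles with isomorphisms $F^*E_{n+1}\simeq E_n$. Their Tannakian group is denoted by $\piF(X)$. D.~Gieseker \cite[\S 3]{Gi} defined regular singular $F$-divided bundles on complements of strict normal crossings divisors. We call $\EE$ \emph{potentially regular singular} if it becomes regular singular on an alteration of $X$ (see Definition \ref{def:prs}). These bundles define a quotient $\piprs(X)$ of $\piF(X)$. They include the bundles coming from all finite \'etale coverings, tame or wild, and
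$$\piprs(X)=\piF(X)\qquad\text{if $X$ is proper.}$$

\begin{Theorem}\label{main}
Let $f\colon X\to Y$ be a dominant morphism of normal $k$-varieties.
\begin{enumerate}
\item If $f_*\colon\piet(X)\to\piet(Y)$ is surjective, then $\piF(X)\to\piF(Y)$ and $\piprs(X)\to\piprs(Y)$ are faithfully flat.
\item The map $f_*\colon\piet(X)\to\piet(Y)$ is an isomorphism if and only if $\piprs(X)\to\piprs(Y)$ is an isomorphism.
\item If $f_*\colon\piet(X)\to\piet(Y)$ is injective, then $\piprs(X)\to\piprs(Y)$ is a closed immersion.
\end{enumerate}
\end{Theorem}

When $X$ is smooth and projective and $Y$ is a point, part 2 is Gieseker's conjecture, proved by H.~Esnault and V.~Mehta \cite{EM}. It was extended to normal proper $X$ by A.~Langer and L.~Zhang \cite{LZ}. The relative problem was posed in \cite[Question 3.2]{Es}. For smooth projective varieties it was solved for finite generically smooth morphisms in \cite{BKP} and for surjective morphisms in \cite{SZ}. The closest earlier result is Langer's \cite[Theorem 0.2]{La2}. It gives parts 1 and 2 when $X$ and $Y$ are projective, $Y$ is smooth and $f$ is surjective. In \cite[Theorem 0.3]{La2} smoothness is dropped for morphisms with connected fibres, but the isomorphism statement still requires projectivity.

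For open varieties, L.~Kindler \cite{Ki1} proved a tame version of Gieseker's conjecture for regular singular bundles with abelian monodromy. H.~Esnault and V.~Srinivas \cite{ES1} proved Gieseker's conjecture over $\bar\FF_p$ for smooth varieties having a normal projective compactification with boundary of codimension at least $2$. Theorem \ref{main} makes no assumption on the monodromy or on the boundary. It also applies to open immersions: if $U\subset Y$ is open and $\piet(U)\to\piet(Y)$ is an isomorphism, then every potentially regular singular bundle on $U$ extends to $Y$.

The same method gives a result that needs neither normality nor dominance. For smooth projective varieties and constant $f_2$ it is the main theorem of \cite{ES2} (see also \cite{Su}).

\begin{Theorem}\label{main2}
Let $f_1,f_2\colon (V,v)\to (X,x)$ be morphisms of pointed $k$-varieties. If they induce the same homomorphism $\piet(V,v)\to\piet(X,x)$, then they induce the same homomorphism $\piprs(V,v)\to\piprs(X,x)$.
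\end{Theorem}

As in \cite{EM}, the proofs use boundedness \cite{La1} and Hrushovski's theorem \cite{Hr}, and as in \cite{Su} we rigidify bundles by frames. The new difficulty is that on an open variety the sequence $\{E_n\}$ is not an orbit of one self-map of a moduli space. The passage from $E_{n+1}$ to $E_n$ depends on the $n$-th digits of the $p$-adic exponents of $\EE$. These digits can be very sparse, as for $\sum_m p^{m!}$, and then periodic points close to the $E_n$ need not detect them. We pass to a family depending on the largest possible number of parameters, and show that its Frobenius pullbacks recur up to isomorphisms with bounded poles (Proposition \ref{recurrence}). Closing up these isomorphisms gives \'etale local systems, possibly wildly ramified, which do detect all the digits (Theorem \ref{transfer}).

We do not settle \cite[Question 3.2]{Es} for non-dominant morphisms. Parts 2 and 3 of Theorem \ref{main} say nothing about bundles that are not potentially regular singular. Since our local systems can be wild, the proof also does not give the variant of Theorem \ref{main} for tame fundamental groups.

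\medskip

Section 1 collects facts on descent, regular singularities and periodic points. In Section 2 we study the parabolic bundles attached to $\EE$ and prove the recurrence statement. Section 3 contains the comparison with local systems and the proofs of Theorems \ref{main} and \ref{main2}.

\section{Preliminaries}

\subsection{$F$-divided bundles and descent}

A \emph{local system} is an \'etale local system of vector spaces over a finite subfield of $k$. We use the following facts about $k$-schemes of finite type.

\begin{enumerate}
\item[(a)] On a connected scheme, $F$-divided bundles form a Tannakian category, and every $k$-point gives a fibre functor. The maximal pro-\'etale quotient of $\piF$ is $\piet$ (see \cite{dS} and \cite{TZ}).
\item[(b)] $F$-divided bundles satisfy $h$-descent (B.~Bhatt, see \cite[Theorem 2.2]{LZ}). In particular, they are invariant under finite universal homeomorphisms \cite[Lemma 2.3]{LZ}.
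\item[(c)] If $U$ is a dense open subset of a normal variety $X$, then $\piF(U)\to\piF(X)$ is faithfully flat \cite[Theorem 0.1]{LZ}.
\item[(d)] On a smooth scheme, $\LL\mapsto\LL\otimes\cO$ identifies $\FF_{p^m}$-local systems with vector bundles $E$ equipped with an isomorphism $F^{m*}E\simeq E$ \cite[Proposition 4.1.1]{Ka}.
\end{enumerate}

Given two morphisms $q_1,q_2\colon R\to S$, we regard $R(k)$ as the set of edges of a graph with vertices $S(k)$. A \emph{chain} is a path in this graph, with edges traversed in either direction. Let $E$ be a vector bundle, an $F$-divided bundle or a local system on $S$, and let $\varphi\colon q_1^*E\to q_2^*E$ be an isomorphism. Then a chain from $s$ to $s'$ defines an isomorphism of fibres $E(s)\to E(s')$.

\begin{Lemma}\label{descent}
Let $S\to X$ and $R\to S\times_XS$ be $h$-coverings. Then pullback identifies $F$-divided bundles on $X$ with those pairs $(\EE,\varphi)$ on which all closed chains act trivially. If both coverings are proper, the same holds for local systems.
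\end{Lemma}

\begin{proof}
By (a), two morphisms of $F$-divided bundles that agree at all $k$-points are equal. So if closed chains act trivially, then $\varphi$ descends to $S\times_XS$ and satisfies the cocycle condition, and we can apply (b). For local systems use \cite[IX, Th\'eor\`eme 4.12]{SGA1} in place of (b).
\end{proof}

\subsection{Regular singularities}

A \emph{good pair} $(\bar S,D)$ consists of a smooth projective $k$-scheme $\bar S$, possibly disconnected, and a strict normal crossings divisor $D=\sum_{i\in I}D_i$. Its \emph{interior} is $S=\bar S\setminus D$. A morphism of good pairs is a morphism of the ambient schemes that preserves the interiors. We write $x_i$ for a local equation of $D_i$ and use multi-index notation.

Let $W_0$ be a separated $k$-scheme of finite type with finitely many morphisms to interiors of good pairs. Then there is a good pair with interior $W$, and a proper surjective morphism $W\to W_0$, such that all the compositions extend to morphisms of good pairs. If $W_0$ is irreducible, then $W$ can be chosen irreducible. This follows by applying de Jong's theorem \cite[Theorem 4.1]{dJ} to the closure of the graph. We call $W$ a \emph{good cover} of $W_0$.

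An $F$-divided bundle $\EE$ on $S$ is the same as an action of the sheaf of differential operators on $E_0$ \cite[Theorem 1.3]{Gi}. The map $e\mapsto F^{n*}e$ identifies $E_n$ with the subsheaf of $E_0$ killed by the divided powers $\partial_i^{(m)}$, $0<m<p^n$, of the coordinate derivations. One calls $\EE$ \emph{regular singular} on $(\bar S,D)$ if $E_0$ extends to a vector bundle $\bar E$ on $\bar S$ that is stable under logarithmic differential operators. Such bundles form a Tannakian subcategory closed under subquotients. Moreover, there is a canonical decomposition
$$\bar E|_{D_i}=\bigoplus_{\alpha\in\ZZ_p}P_{i,\alpha},$$
where $x_i^m\partial_i^{(m)}$ acts on $P_{i,\alpha}$ by $\binom{-\alpha}{m}$ (see \cite[\S 3]{Gi} and \cite[\S\S 4--5]{Ki2}). If $r$ is the rank, we list the $\alpha$ that occur, with multiplicities, as $\alpha_{i1},\dots,\alpha_{ir}$ and call them the \emph{exponents} along $D_i$. Our sign is opposite to the usual one. The next lemma is essentially contained in these references.

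\begin{Lemma}\label{adapted}
\begin{enumerate}
\item A locally free extension $\bar E$ of $E_0$ is stable under logarithmic differential operators if and only if, for every $n$, it has local bases $e_1,\dots,e_r$ such that $x^{b_1}e_1,\dots,x^{b_r}e_r$ is a basis of $E_n$ for some $b_h=(b_{ih})_i\in\ZZ^I$. In this case $e_h|_{D_i}$ lies in the sum of the $P_{i,\alpha}$ with $\alpha\equiv b_{ih}\pmod{p^n}$.
\item Let $\EE$ be regular singular, and let $D'\subset D$ be a union of components. If the exponents along all other components are integers, then $\EE$ extends to a regular singular bundle on $(\bar S,D')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Operators of order less than $p^n$ commute with $p^n$-th powers, so the condition in part 1 is sufficient. Conversely, fix a closed point, and complete the equations of the components through it to a system of coordinates vanishing there. The operators $x_i^m\partial_i^{(m)}$ with $m<p^n$ span the algebra of functions on $\ZZ/p^n$. So they define a grading of $\bar E$ by $(\ZZ/p^n)^{\dim \bar S}$, in which multiplication by $x_i$ raises the $i$-th degree by one. Choose a homogeneous basis $e_h$ at the point, of degrees $-b_h$. If $x_i$ is not a boundary coordinate, then $x_i^m\partial_i^{(m)}\bar E\subset x_i\bar E$ for $m>0$, so the $i$-th degree of $e_h$ is zero. Thus $x^{b_h}$ involves only boundary coordinates. The sections $x^{b_h}e_h$ have degree zero, so they lie in $E_n$ and form a basis. The last assertion of part 1 follows by applying $x_i^m\partial_i^{(m)}$ to $e_h$.

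We call such a basis \emph{$n$-adapted}. In part 2 take $p^n$ larger than all differences of the integral exponents. For $D_i\not\subset D'$ each vector $e$ of an $n$-adapted basis then has a well defined exponent $\alpha_i(e)$. If $e'$ belongs to another such basis, then the coefficient of $e$ in $e'$ has order along $D_i$ which is non-negative and congruent to $\alpha_i(e)-\alpha_i(e')$ modulo $p^n$. So this order is at least $\alpha_i(e)-\alpha_i(e')$. Hence the sections $\prod_{D_i\not\subset D'}x_i^{\alpha_i(e)}e$ span a vector bundle that depends neither on the bases nor on $n$. It satisfies the condition of part 1 for $D'$.
\end{proof}

By part 1, pullback by a morphism of good pairs preserves regular singularities.

\begin{Definition}\label{def:prs}
An $F$-divided bundle on a variety $X$ is \emph{potentially regular singular} if its pullback to some good cover of $X$ is regular singular.
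\end{Definition}

Good covers of fibre products show that this class is stable under arbitrary pullbacks and that it is a Tannakian subcategory closed under subquotients. It contains every bundle trivialized by a finite \'etale covering. So the maximal pro-\'etale quotient of its Tannakian group $\piprs(X)$ is $\piet(X)$.

\subsection{Periodic points}

We use Hrushovski's theorem \cite[Corollary 1.2]{Hr} in the form of \cite[Theorem 0.1]{Va}. Let $s,t\colon\Gamma\to A$ be dominant morphisms of geometrically irreducible schemes of finite type over $\FF_q$, and let $\phi$ be the geometric Frobenius. Then for all large $n$ there is $\gamma\in\Gamma(\bar\FF_q)$ with $t(\gamma)=\phi^n(s(\gamma))$.

The next lemma produces periodic points over $k$ itself, so we never need to specialize fundamental groups. The idea of lifting periodic points from a special fibre appears in \cite{Fa}.

\begin{Lemma}\label{cycles}
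Let $s,t\colon\Gamma\to A$ be dominant morphisms of $k$-varieties, and let $\Phi\colon A\dashrightarrow A$ be a dominant rational $k$-map with $d\Phi=0$. Then for all sufficiently large $m$ the following holds. Every dense open subset of $\Gamma$ contains, for some $N\ge1$, $k$-points $\gamma_\nu$, $\nu\in\ZZ/N$, with $s(\gamma_{\nu+1})=\Phi^m(t(\gamma_\nu))$.
\end{Lemma}

\begin{proof}
Choose a subfield $K\subset k(\Gamma)$ that is separably generated over $s^*k(A)$ and contains $k(\Gamma)^{p^{m_0}}$ for some $m_0$. Since $d\Phi=0$, we have $\Phi^*k(A)\subset k(A)^p$. So for $m>m_0$ the map $t'=\Phi^mt$ satisfies $t'^*k(A)\subset K^p$. After shrinking, $\Gamma$ is finite and bijective over a model of $K$ through which $s$ and $t'$ factor. Thus we may assume that $A$ and $s$ are smooth and that $t'$ is a morphism with $dt'=0$. It suffices to find one cycle.

Spread out, keeping these properties, over a finitely generated subring $B\subset k$. We may assume that the fibres are geometrically irreducible and that $s$ and $t'$ are dominant on them. In a closed fibre choose $\gamma$ with $t'(\gamma)=\phi^n(s(\gamma))$. The points $\gamma_\nu=\phi^{n\nu}(\gamma)$ form a cycle, say of length $N$. The scheme of $N$-cycles is the preimage of the product of the diagonals under
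$$\Gamma^N\to (A\times A)^N,\qquad (\gamma_\nu)_\nu\mapsto (t'(\gamma_\nu),s(\gamma_{\nu+1}))_\nu.$$
It is smooth over $B$, because $ds$ is surjective and $dt'=0$. It is non-empty, so its generic fibre is non-empty and has a $k$-point.
\end{proof}

\section{Frobenius pullbacks of parabolic bundles}

\subsection{Boundedness}

Let $(\bar S,D)$ be a good pair, $T$ a $k$-scheme, and $E$ a vector bundle on $S\times T$. A \emph{parabolic structure} on $E$ is given by an atlas of the following kind. A chart consists of an open subset of $\bar S\times T$, a basis of $E$ on its intersection with $S\times T$, and real \emph{weights} $w_i(e)$ for all basis vectors $e$ and all $D_i$ meeting the chart. If $e$ and $e'$ are basis vectors in two charts, the coefficient $c$ of $e$ in $e'$ must satisfy
$$\ord_{D_i}c\ge w_i(e')-w_i(e).$$
Here the inequalities $\ord_{D_i}c\ge t_i$, $i\in I$, mean that $c$ is a section of $\cO(-\sum\lceil t_i\rceil D_i)$. Two atlases define the same structure if their union is an atlas.

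Using the obvious bases, one defines parabolic structures on $\cH om$ bundles, on pullbacks by morphisms of good pairs, and on $F^*E$. Frobenius pullback multiplies the weights by $p$. A section $\sum c_ee$ has \emph{poles at most $\delta$} if $\ord_{D_i}c_e\ge-\delta-w_i(e)$ for all $i$ and $e$. It has \emph{no poles} if this holds for $\delta=0$. The same terms apply to homomorphisms, and along a single component $D_i$.

Now let $\EE$ be regular singular of rank $r$, and fix $\bar E$. For an $n$-adapted basis choose $0\le b_{ih}<p^n$, and give the basis vector $x^{b_h}e_h$ of $E_n$ the weights $b_{ih}/p^n$. This defines a parabolic structure on $E_n$ whose $n$-th Frobenius pullback is $\bar E$ with weights $0$. In particular, $F^*E_{n+1}\simeq E_n$ as parabolic bundles. The weights of $E_n$ along $D_i$ are the numbers
$$w_{n,ih}\in[0,1)\cap p^{-n}\ZZ\quad\text{with}\quad p^nw_{n,ih}\equiv\alpha_{ih}\pmod{p^n}.$$
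For $\beta\in[0,1]^I$, let $\bar E_n^\beta$ be the vector bundle on $\bar S$ spanned by the sections $x^{\lceil\beta-w(e)\rceil}e$, where $e$ runs through the basis of a chart of $E_n$. These bundles determine the parabolic structure.

\begin{Lemma}\label{bounded}
The family $\{\bar E_n^\beta\}_{n,\beta}$ is bounded.
\end{Lemma}

\begin{proof}
We may assume that $\bar S$ is connected of dimension $d\geq 1$, with an ample divisor $H$. By \cite[Theorem 4.4]{La1}, it suffices to bound $\mu_{\max}$, the numerical class of $c_1$ and, if $d\ge2$, the number $\ch_2\cdot H^{d-2}$.

Put $L=F^{n*}\bar E_n^\beta\subset\bar E$. In terms of an $n$-adapted basis, $L$ is spanned by sections $x^{b_h}e_h$ with $0\le b_{ih}<2p^n$. For fixed $i$, $n$ and $\beta$, the integer $b_{ih}$ is determined by its class modulo $p^n$. We have $p^n\mu_{\max}(\bar E_n^\beta)\le\mu_{\max}(\bar E)$ and $p^nc_1(\bar E_n^\beta)=c_1(\bar E)-\sum b_{ih}D_i$. It remains to prove that $\ch_2(L)H^{d-2}=O(p^{2n})$.

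For $t\in\{0,\dots,2p^n\}^I$ write $tD=\sum t_iD_i$, and let $L_t$ be the reflexive hull of $L+\bar E(-tD)$. It has local bases $x^{\min(b_h,t)}e_h$. Raising one coordinate of $t$ at a time, we pass from $\bar E$ to $L$ in $O(p^n)$ steps. When $t_i$ is raised, the quotient is a vector bundle $N$ on $D_i$, with basis given by the $x^{\min(b_h,t)}e_h$ with $b_{ih}>t_i$. By Lemma \ref{adapted}, the corresponding $e_h|_{D_i}$ span a sum $P$ of some of the $P_{i,\alpha}$. There are only finitely many possibilities for $P$. The natural map $P(-tD)\to N$ is diagonal in these bases, and its determinant vanishes on a divisor contained in $2rp^n(D-D_i)|_{D_i}$. So the degree of $N$ on $D_i$ is $O(p^n)$. By Riemann--Roch, each step changes $\ch_2\cdot H^{d-2}$ by $O(p^n)$.
\end{proof}

\subsection{Moduli of systems}\label{sec:moduli}

A \emph{diagram} $\cX=(S,R,\cC)$ consists of two morphisms of good pairs, with interiors $q_1,q_2\colon R\to S$, and a set $\cC$ of closed chains. A \emph{system} on $\cX$ over a $k$-scheme $T$ is a vector bundle $E$ of rank $r$ on $S\times T$, together with an isomorphism $\varphi\colon q_1^*E\to q_2^*E$, such that the chains in $\cC$ act trivially. We define $F$-divided bundles and local systems on $\cX$ in the same way. By (d), a system $E$ over $k$ with an isomorphism of systems $F^{m*}E\simeq E$, $m\geq1$, comes from a local system on $\cX$.

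For the rest of this section fix an $F$-divided bundle $(\EE,\varphi)$ on $\cX$ such that $\EE$ is regular singular. Choose $\epsilon_0$ so that $\varphi^{\pm1}$ have poles at most $\epsilon_0$ on $E_0$. Then on $E_n$ they have poles at most $\epsilon_n=\epsilon_0p^{-n}$. The vectors $w_n=((w_{n,ih})_{i,h},\epsilon_n)$ form a bounded sequence, and
$$w_{n+1}=\kappa_n(w_n),\qquad\text{where}\quad\kappa_n(w)=(w+d_n)/p$$
and $d_n$ is a vector with entries in $\{0,\dots,p-1\}$.

By Lemma \ref{bounded} and Noetherian induction, there is a finite set $\Lambda\subset S(k)$ such that no bundle $\bar E_n^0$ has a non-zero endomorphism vanishing on $\Lambda$. For a vector $w=((w_{ih}),\epsilon)$, let $\cM_w$ be the stack of systems equipped with
\begin{itemize}
\item a parabolic structure with charts whose weights along each $D_i$ are $w_{i1},\dots,w_{ir}$ in some order, and for which $\varphi^{\pm1}$ have poles at most $\epsilon$;
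\item frames at the points of $\Lambda$.
\end{itemize}
The stack of parabolic bundles depends only on the cyclic order of the weights. Up to an order preserving change of weights, parabolic bundles are vector bundles on a root stack of order prime to $p$ (see \cite{BV}). So they form an algebraic stack, locally of finite type and with affine diagonal \cite{Li}. The stack $\cM_w$ is affine and of finite type over it. We write $\cE$ for the universal system and $\cE_z$ for its fibre at a point $z$.

Every condition in the definition of $\cM_w$ that involves $w$ has the form $\ord c\ge\lambda(w)$, where $\lambda$ belongs to a fixed finite set of linear forms with integer coefficients. We include all the forms $w_{ih}-w_{ih'}$ in this set. Say that two vectors lie in the same \emph{cell} if they give the same integers $\lceil\lambda(w)\rceil$. Relabelling the weights in the charts identifies the stacks $\cM_w$ for all $w$ in one cell $c$, and we denote the resulting stack by $\cM_c$. For every $w$ in the closure $\bar c$, the same charts define a parabolic structure on $\cE$. We call it the \emph{$w$-structure}.

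Let $c_n$ be the cell of $w_n$. Only finitely many cells occur. Since $\lceil\lambda(\kappa_n(w))\rceil$ is determined by $\lceil\lambda(w)\rceil$ and $d_n$, we have $\kappa_n(c_n)\subset c_{n+1}$. Pullback by the absolute Frobenius of $S\times T$ is functorial in $T$. Hence it defines a $k$-morphism
$$\Phi_n\colon\cM_{c_{n+1}}\to\cM_{c_n},$$
which depends only on $(c_n,d_n)$. In the charts, one divides the basis vectors by the monomials given by $d_n$. For $w\in\bar c_n$, the Frobenius pullback of the $\kappa_n(w)$-structure on $\cE_z$ is the $w$-structure on $\cE_{\Phi_n(z)}$. The Frobenius of the ring of dual numbers over a field factors through that field, so $d\Phi_n=0$.

Finally, choose frames of $E_0$ at $\Lambda$. As $k$ is perfect, they determine frames of all $E_n$. We obtain points $a_n\in\cM_{c_n}(k)$ with $\Phi_n(a_{n+1})=a_n$.

\subsection{Recurrence}

\begin{Proposition}\label{recurrence}
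Let $O_n\subset\cM_{c_n}$ be open substacks with $a_n\in O_n$, only finitely many of which are distinct. Let $\rho\colon\NN\to\NN$ be any function. Then there exist
\begin{itemize}
\item an infinite set $J\subset\NN$ and integers $n_j\ge\max(j,\rho(j))$ for $j\in J$;
\item a variety $A$ that is locally closed in $O_{n_j}$ for all $j\in J$;
\item a composition $\Phi$ of $l\ge1$ of the maps $\Phi_n$ that induces a dominant rational self-map of $A$;
\item constants $a\in\NN$ and $C$,
\end{itemize}
with the following property. Put $b_j=a+n_j-j$. For all $j,j'\in J$ there are dominant morphisms of varieties $s,t\colon\Gamma\to A$ and an isomorphism of systems
$$g\colon F^{b_j*}s^*\cE\to F^{b_{j'}*}t^*\cE$$
such that $g^{\pm1}$ have poles at most $C$. Here the source carries the pullback of the $w_{n_j}$-structure and the target carries the pullback of the $w_{n_{j'}}$-structure.
\end{Proposition}

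\begin{proof}
By Lemma \ref{bounded} and the choice of $\Lambda$, we can shrink the $O_n$ to algebraic spaces of finite type, still finitely many. Let $M$ be their disjoint union. We regard $\Phi_n$ as a partial self-map of $M$ with open domain $O_{n+1}\cap\Phi_n^{-1}(O_n)$. There are finitely many such partial maps. Put $\Phi_{j,n}=\Phi_j\circ\dots\circ\Phi_{n-1}$, and let $U_n\subset O_n$ be the domain of $\Phi_{0,n}$. It is open and contains $a_n$. Define sets of points of $M$, not necessarily closed, by
$$\Sigma_m=\bigcup_{n\ge m}\Phi_{n,n+m}(U_{n+m})=\bigcup_{n\ge m}\bigl(U_n\cap\im\Phi_{n,n+m}\bigr),\qquad \Sigma=\bigcap_m\Sigma_m.$$
We have $\Sigma_{m+1}\subset\Sigma_m$ and $a_m\in\Sigma_m$.

\medskip\noindent\emph{Step 1: limits.} Let $\zeta$ be a point such that $\Sigma_m\cap\overline{\{\zeta\}}$ is dense in $\overline{\{\zeta\}}$. We claim that $\zeta\in\Sigma_m$. There are only finitely many maps $\Phi_{n,n+m}$. So for one of them, say $\Psi$, the union of the sets $U_n\cap\im\Psi$ with $n\geq m$ and $\Phi_{n,n+m}=\Psi$ has dense intersection with $\overline{\{\zeta\}}$. Then $\zeta\in\im\Psi$ by Chevalley's theorem, and $\zeta$ lies in one of these $U_n$ because they are open. This proves the claim.

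Given points $z_m\in\Sigma_m$ for infinitely many $m$, choose a minimal closed set containing $z_m$ for infinitely many $m$. It is irreducible, and we call its generic point $\zeta$ a \emph{limit} of the sequence. Every dense open subset of $\overline{\{\zeta\}}$ contains $z_m$ for infinitely many $m$, so $\zeta\in\Sigma$ by the claim. In particular, $\Sigma\ne\emptyset$.

Moreover, every $z\in\Sigma$ is the image of a point of $\Sigma$ under some $\Phi_n$. Indeed, $z\in\Sigma_{m+1}$ is the image of some $z_m\in\Sigma_m$. Pass to a subsequence along which the same map is used. A limit of this subsequence lies in the domain of that map and is sent to $z$.

\medskip\noindent\emph{Step 2: the number of parameters.} For a point $z$ of $M$, let $\ed(z)$ be the least integer $e$ with the following property: over some extension of $k(z)$, some Frobenius pullback of the system $\cE_z$ is defined over a subfield of transcendence degree $e$ over $k$. Here we forget both the parabolic structure and the frames. Clearly $\ed(z)\le\dim M$ and $\ed(\Phi_n(z))=\ed(z)$.

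For any point $\zeta$, spreading out gives dominant morphisms $T\to\overline{\{\zeta\}}$ and $\psi\colon T\to T'$, where $T$ and $T'$ are varieties, and a system $\cE'$ over $T'$, such that for some $a$
\begin{equation}\label{eq:spread}
F^{a*}\cE_T\simeq\psi^*\cE',\qquad \dim T'=\ed(\zeta).
\end{equation}
The image of $T$ contains a dense open subset of $\overline{\{\zeta\}}$. Every point $z$ of this image has $\ed(z)\le\ed(\zeta)$. If equality holds, then $\psi$ maps every point over $z$ to the generic point of $T'$.

\medskip\noindent\emph{Step 3: the variety $A$.} Let $e$ be the maximum of $\ed$ on $\Sigma$, and let $\Sigma'\subset\Sigma$ be the set where it is attained. By Steps 1 and 2, the generic points of the closure of $\Sigma'$ belong to $\Sigma'$. Consider those whose closures have the largest dimension. By Step 1, each of them is the image of a point of $\Sigma'$ under some $\Phi_n$. For dimension reasons that point is again one of them. As they are finite in number, one of them, say $\eta$, satisfies $\Phi(\eta)=\eta$ for some non-empty composition $\Phi$. Let $A$ be a dense open subset of $\overline{\{\eta\}}$ which is a variety.

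\medskip\noindent\emph{Step 4: the isomorphisms.} Since $\eta\in\Sigma$, for every $j$ we can choose $n_j\ge\max(2j,\rho(j))$ with $\eta\in U_{n_j}$. Put $z_j=\Phi_{j,n_j}(\eta)$. Then $z_j\in\Sigma_j$ and $\ed(z_j)=e$. Let $\zeta$ be a limit of the $z_j$, choose \eqref{eq:spread} for $\zeta$, and let $J$ be the infinite set of those $j$ for which $z_j$ lies in the image of $T$. Since $\zeta\in\Sigma$, maximality of $e$ gives $\ed(\zeta)=e$.

Let $j,j'\in J$. By Step 2, all points of $T$ over $z_j$ or $z_{j'}$ map to the generic point of $T'$. So over a sufficiently large field $\Omega$ there are points $\eta_1,\eta_2\in A(\Omega)$ over $\eta$ such that the pair $(\Phi_{j,n_j}(\eta_1),\Phi_{j',n_{j'}}(\eta_2))$ lifts to $T\times_{T'}T$. Over $T\times_{T'}T$, \eqref{eq:spread} gives an isomorphism between the two pullbacks of $F^{a*}\cE_T$. This scheme is of finite type and the vectors $w_n$ are bounded. Hence there is a constant $C$, independent of $j$ and $j'$, that bounds the poles of this isomorphism and of its inverse for the pullbacks of the $w_j$- and $w_{j'}$-structures.

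The $w_j$-structure on $\cE_{z_j}$ is the $(n_j-j)$-th Frobenius pullback of the $w_{n_j}$-structure on $\cE_\eta$. We thus get an isomorphism $F^{b_j*}\cE_{\eta_1}\simeq F^{b_{j'}*}\cE_{\eta_2}$ with the required bounds. Spreading it out gives $\Gamma$, $s$, $t$ and $g$.
\end{proof}

\section{The relative Gieseker problem}

\subsection{Comparison with local systems}

\begin{Theorem}\label{transfer}
Let $\cX=(S,R,\cC)$ be a diagram, and let $(\EE,\varphi)$ be an $F$-divided bundle on $\cX$ such that $\EE$ is regular singular.
\begin{enumerate}
\item If a closed chain acts trivially on all local systems on $\cX$, then it acts trivially on $\EE$.
\item If all local systems on $\cX$ are unramified along a component $D_i$ of $D$, then the exponents of $\EE$ along $D_i$ are integers.
\item Let $q_1,q_2\colon W\to S$ come from morphisms of good pairs, with $W$ connected. Fix $y\in W(k)$ and a chain from $q_1(y)$ to $q_2(y)$, and let $u$ denote the induced isomorphism of fibres. If $u$ extends to an isomorphism $q_1^*\LL\simeq q_2^*\LL$ for every local system $\LL$ on $\cX$, then $u$ extends to an isomorphism $q_1^*\EE\simeq q_2^*\EE$.
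\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Part 1.} If the chain acts non-trivially on $\EE$, then it does so on every $E_n$. Apply Proposition \ref{recurrence}, taking for $O_n$ the locus where the action is non-trivial. By Lemma \ref{cycles} with $s=t=\mathrm{id}$, the map $\Phi$ has a periodic $k$-point in $A$. This point gives a local system on which the chain acts non-trivially.

\medskip\noindent\emph{Closing up.} Parts 2 and 3 use the following construction. Take data as in Proposition \ref{recurrence}, let $c$ be the cell with $A\subset\cM_c$, and fix $j,j'\in J$. The composition of the maps $\kappa_n$ that corresponds to $\Phi$ has the form $w\mapsto(w+d)/p^l$ with $d$ integral, and it maps $c$ into $c$. So its fixed point $w_\infty=d/(p^l-1)$ lies in $\bar c$, and the identification $F^{l*}\cE_z=\cE_{\Phi(z)}$ preserves $w_\infty$-structures.

Let $C_0$ bound the poles of $g^{\pm1}$ for the pullbacks of the $w_\infty$-structure. For large $m$, take a cycle $(\gamma_\nu)$ as in Lemma \ref{cycles}, and put
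$$G_\nu=\cE_{s(\gamma_\nu)},\qquad G'_\nu=F^{b_{j'}*}\cE_{t(\gamma_\nu)}.$$
We equip these with the structures coming from $w_\infty$. There are isomorphisms of systems
\begin{equation}\label{eq:cycle}
F^{b_j*}G_\nu\simeq G'_\nu,\qquad F^{(ml-b_{j'})*}G'_\nu\simeq G_{\nu+1}.
\end{equation}
The first is given by $g$, so it and its inverse have poles at most $C_0$. The second preserves the parabolic structures. Going once around the cycle identifies $G_0$ with one of its Frobenius pullbacks. So $G_0=\LL\otimes\cO$ for a local system $\LL$ on $\cX$.

We will use the following observation. Suppose that non-negative numbers $\delta_\nu,\delta'_\nu\in\frac1{p^l-1}\ZZ$ satisfy
\begin{equation}\label{eq:delta}
p^{b_j}\delta_\nu\le\delta'_\nu+C_1,\qquad \delta_{\nu+1}=p^{ml-b_{j'}}\delta'_\nu,
\end{equation}
with $C_1$ independent of $m$ and of the cycle. Then $(p^{ml+b_j-b_{j'}}-1)\max_\nu\delta'_\nu\le C_1$. So once $m$ is large enough, all $\delta_\nu$ and $\delta'_\nu$ vanish.

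\medskip\noindent\emph{Part 2.} Suppose that $\alpha_{ih}\notin\ZZ$. Then
$$p^n\operatorname{dist}(w_{n,ih},\ZZ)=\min\{|b| : b\in\ZZ,\ b\equiv\alpha_{ih}\ (\mathrm{mod}\ p^n)\}$$
tends to infinity. Choose $\rho(j)$ so that this number is at least $jp^j$ for $n\ge\rho(j)$. Apply Proposition \ref{recurrence} with $O_n=\cM_{c_n}$.

We work at the generic point of $D_i$. The \emph{distance} between two parabolic structures there is the least $\delta\ge0$ such that the identity has poles at most $\delta$ in both directions. It satisfies the triangle inequality, and Frobenius pullback multiplies it by $p$.

By assumption $\LL$ is unramified along $D_i$. So it defines a lattice in $G_0$, that is, a parabolic structure with weights $0$, which is preserved on going around the cycle. Transport it to all $G_\nu$ and $G'_\nu$ by \eqref{eq:cycle}. Its distances $\delta_\nu$ and $\delta'_\nu$ from the structures coming from $w_\infty$ satisfy \eqref{eq:delta}, so they vanish for large $m$. It follows that the weights of $w_\infty$ along $D_i$ are integers. It also follows that at $\gamma_0$ the maps $g^{\pm1}$ have no poles along $D_i$ for the structures coming from $w_\infty$. Such points $\gamma_0$ are dense, so the same holds at the generic point of $\Gamma$.

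Let $\theta_j$ be the distance between the $w_{n_j}$-structure and the $w_\infty$-structure. Comparing the two bounds on the poles of $g^{\pm1}$, we get
$$p^{b_j}\theta_j\le C+p^{b_{j'}}\theta_{j'}.$$
On the other hand, $\theta_j\ge\operatorname{dist}(w_{n_j,ih},\ZZ)\ge jp^{j-n_j}$, so the left hand side is at least $j$. Fixing $j'$ and letting $j$ grow gives a contradiction.

\medskip\noindent\emph{Part 3.} For a system $E$ put $\cH(E)=\cH om(q_1^*E,q_2^*E)$, a bundle on $W$. Suppose that $u$ does not extend for $\EE$. Then by (a), no non-zero morphism $q_1^*\EE\to q_2^*\EE$ has its value at $y$ in the line $ku$.

Fix a constant $B$, and consider the sections of $\cH(E_n)$ with poles at most $Bp^{-n}$. As $n$ varies, their images in $H^0(W,\cH(E_0))$ form a decreasing sequence of finite dimensional vector spaces. The stable value of this sequence consists of morphisms $q_1^*\EE\to q_2^*\EE$. Hence there are constants $0\le B_n\le p^n$, tending to infinity, such that for all large $n$ the point $z=a_n$ has the following property:
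\begin{itemize}
\item[$(*_n)$] no non-zero section of $\cH(\cE_z)$ with poles at most $B_np^{-n}$ for the $w_n$-structure has its value at $y$ in the line spanned by $u$.
\end{itemize}
This says that a certain coherent sheaf on $\bar W\times\cM_{c_n}$, flat over $\cM_{c_n}$, has no sections on the fibre over $z$. So it is an open condition. The sheaf is determined by a bounded number of bounded integers, so only finitely many open substacks arise. Take these as the $O_n$, with $O_n=\cM_{c_n}$ for small $n$. Choose $\rho(j)$ so that $(*_n)$ is imposed and $B_n\ge jp^j$ for all $n\ge\rho(j)$. Apply Proposition \ref{recurrence}.

By the assumption on $\LL$, there is a section $\xi$ of $\cH(G_0)$ with $\xi(y)=u$ which is preserved on going around the cycle. Transport it to all $\cH(G_\nu)$ and $\cH(G'_\nu)$, and let $\delta_\nu,\delta'_\nu\ge0$ be the least bounds for its poles. They satisfy \eqref{eq:delta}, with $C_1$ depending only on $C_0$, $q_1$ and $q_2$. So they vanish for large $m$. Thus at $\gamma=\gamma_0$ there is a section $\xi$ of $\cH(\cE_{s(\gamma)})$ such that $\xi(y)=u$, and such that neither $\xi$ nor $g(F^{b_j*}\xi)$ has poles for the structures coming from $w_\infty$. The set of $\gamma\in\Gamma$ admitting such a section is constructible and dense. So such a section $\xi$ exists at the geometric generic point of $\Gamma$.

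Now fix $j'$ and let $j$ vary. For the pullback of the $w_{n_{j'}}$-structure, the poles of $g(F^{b_j*}\xi)$ are bounded in terms of $j'$ alone. By the bound on $g^{\pm1}$ in Proposition \ref{recurrence}, $F^{b_j*}\xi$ has poles at most $C_2$ for the pullback of the $w_{n_j}$-structure, with $C_2$ independent of $j$. For $j\ge C_2$, the poles of $\xi$ for the $w_{n_j}$-structure are therefore at most
$$C_2p^{-b_j}\le jp^{j-n_j}\le B_{n_j}p^{-n_j}.$$
This contradicts $(*_{n_j})$, because $A\subset O_{n_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\EE$ be potentially regular singular on $X$. Choose a good cover $S\to X$ on which it is regular singular and a good cover $R$ of $S\times_XS$, and let $\cC$ consist of all closed chains. By Lemma \ref{descent}, local systems on this diagram are local systems on $X$. Let $W$ be a connected good cover of a component of $V\times_{X\times X}(S\times S)$ that maps onto $V$, and let $y\in W(k)$ lie over $v$. The two images of $y$ in $S$ lie over $x$, so they are joined by an edge.

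Part 3 of Theorem \ref{transfer} gives an isomorphism between the pullbacks of $f_1^*\EE$ and $f_2^*\EE$ to $W$ which is the identity at $y$. Add $W$ to $R$, and add to $\cC$ the closed chain formed by $y$ and the above edge. This does not change the local systems. Two $k$-points of $W$ over the same point of $V$, together with two old edges, form a closed chain that acts trivially on all local systems. By part 1 it acts trivially on $\EE$. So our isomorphism descends to $V$ by (a) and (b). Thus the two representations of $\piprs(V,v)$ on $E_0(x)$ coincide for every $\EE$.
\end{proof}

\subsection{Dominant morphisms}

The second part of the next lemma is a familiar property of genuinely ramified maps (cf.\ \cite{BP}).

\begin{Lemma}\label{connected}
\begin{enumerate}
\item Let $Y'\to Z$ be a proper surjective morphism of varieties with $Z$ normal. Then every connected component of $Y'\times_ZY'$ dominates $Z$.
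\item Let $Z\to Y$ be a finite surjective morphism of normal varieties such that $\piet(Z)\to\piet(Y)$ is surjective. Then $Z\times_YZ$ is connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Y'\to Z'\to Z$ be the Stein factorization. The map $Y'\times_ZY'\to Z'\times_ZZ'$ is proper and surjective with connected fibres, so it is bijective on connected components. Since $Z$ is normal, $Z'\to Z$ is universally open \cite[14.4.4]{EGA}. Hence $Z'\times_ZZ'\to Z$ is open, which proves part 1.

For part 2, let $\tilde Z$ be the normalization of $Y$ in a normal closure of $k(Z)/k(Y)$. Let $G$ and $H$ be its groups of automorphisms over $Y$ and over $Z$. Let $G_0\subset G$ be the normal subgroup generated by the elements having a fixed point. Then $G/G_0$ acts freely on $\tilde Z/G_0$, so it is a quotient of $\piet(\tilde Z/G)=\piet(Y)$. The assumption therefore gives $G=HG_0$.

Now $Z\times_YZ$ is the union of the images $\Delta_\sigma$ of the graphs of the elements $\sigma\in G$. These sets are irreducible, and $\Delta_\sigma$ is the diagonal for $\sigma\in H$. If $\tau$ has a fixed point, then $\Delta_\sigma$ meets $\Delta_{\sigma\tau}$. So the union is connected.
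\end{proof}

\begin{Proposition}\label{essential}
Let $f\colon X\to Y$ be a dominant morphism of normal varieties inducing an isomorphism of \'etale fundamental groups. Then every potentially regular singular bundle $\EE$ on $X$ is the pullback of a potentially regular singular bundle on $Y$.
\end{Proposition}

\begin{proof}
Choose a connected good cover $S_X\to X$ on which $\EE$ is regular singular, and a good cover $R_X$ of $S_X\times_XS_X$. Let $\cC$ be the set of all closed chains of $(S_X,R_X)$. By Lemma \ref{descent} and the assumption, every local system on $(S_X,R_X,\cC)$ is a pullback from $Y$.

\medskip\noindent\emph{Step 1: a bundle on an alteration of $Y$.} Let $\bar Y$ be a compactification of $Y$ whose boundary is the support of a Cartier divisor. Take the closure in $\bar S_X\times\bar Y$ of a closed point of the generic fibre of $S_X\to Y$, and apply de Jong's theorem. We obtain good pairs $(\bar Y',D')$ and $(\bar Y',D^0)$ with $D'\subset D^0$. Their interiors $Y'\supset Y^0$ come with an alteration $Y'\to Y$ and a $Y$-morphism $Y^0\to S_X$ which extends to a morphism of good pairs.

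Consider the diagram $(S_X\sqcup Y^0,R_X\sqcup Y^0,\cC)$, in which the new edges join each point of $Y^0$ to its image in $S_X$. All local systems on it are pullbacks from $Y$, so they are unramified along $D^0-D'$. By part 2 of Theorem \ref{transfer} and Lemma \ref{adapted}, the pullback of $\EE$ to $Y^0$ extends to a regular singular bundle $\EE'$ on $Y'$.

Put $S=S_X\sqcup Y'$ and $R=R_X\sqcup Y^0$. Then $\EE$ and $\EE'$ define an $F$-divided bundle $\tilde\EE$ on the diagram $\cX=(S,R,\cC)$, regular singular on $S$. Since $Y'$ is normal, an isomorphism of local systems over $Y^0$ extends to $Y'$. So $\cX$ has the following property:
\begin{itemize}
\item[$(\dagger)$] $R$ maps to $Q=S\times_YS$, and every local system on $\cX$ is a pullback from $Y$.
\end{itemize}

\noindent\emph{Step 2: enlarging the diagram.} For each irreducible component of $Q$ choose a connected good cover. Suppose that one of these covers, $W$, has not been used yet and has a $k$-point $y$ whose two images in $S$ are joined by a chain. By $(\dagger)$ and part 3 of Theorem \ref{transfer}, the isomorphism given by this chain extends to $q_1^*\tilde\EE\simeq q_2^*\tilde\EE$ on $W$. Add $W$ to $R$, and add to $\cC$ the closed chain formed by $y$ and the given chain. Then $\tilde\EE$ becomes an $F$-divided bundle on the new diagram. Property $(\dagger)$ persists, because an isomorphism of local systems on $W$ is determined by its value at $y$.

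Repeat this as long as possible. At the end, let $Q'\subset Q$ be the union of the components that have been used. Then $Q'(k)$ is exactly the equivalence relation of being joined by a chain. Every irreducible component of $Q$ that meets $Q'$ is contained in it, so $Q'$ is open and closed. By $(\dagger)$ and part 1 of Theorem \ref{transfer}, all closed chains act trivially on $\tilde\EE$.

\medskip\noindent\emph{Step 3: the relation $Q'$.} Let $Z$ be the normalization of $Y$ in the algebraic closure of $k(Y)$ in $k(X)$. By normality, $X\to Y$ and $Y'\to Y$ factor through $Z$, compatibly on $Y^0$. The generic fibre of $X\to Z$ is geometrically irreducible. Choose a dense open subset $U\subset Z$ such that the fibres of $X_U\to U$ are irreducible and $Y'_U\subset Y^0$.

Let $z\in U(k)$. The equivalence classes in $(S_X)_z$ are open and closed, and they are unions of fibres of the proper map $S_X\to X$. Since $X_z$ is connected, there is only one class. Every point of $Y'_z$ is joined to it. So $S_U\times_US_U\subset Q'$.

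By part 1 of Lemma \ref{connected}, it follows that $Y'\times_ZY'\subset Q'$. By transitivity, $Q'\cap(Y'\times_YY')$ is then the preimage of a non-empty open and closed subset of $Z\times_YZ$. By part 2 of that lemma, $Y'\times_YY'\subset Q'$. Therefore $S'=Y'\sqcup(S_X)_U$ satisfies $S'\times_YS'\subset Q'$.

\medskip\noindent\emph{Step 4: descent.} The map $S'\to Y$ is an $h$-covering. By Step 3, so is the restriction of $R\to Q$ over $S'\times_YS'$. By Lemma \ref{descent}, $\tilde\EE|_{S'}$ descends to an $F$-divided bundle $\GG$ on $Y$. Its pullback to $Y'$ is $\EE'$, so $\GG$ is potentially regular singular. The same lemma, applied to $(S_X)_U\to X_U$, shows that $f^*\GG\simeq\EE$ on $X_U$. By (c) this isomorphism extends to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a closed subvariety $V\subset X$ that is dominant and generically finite over $Y$. For a small dense open subset $U\subset Y$, the map $V_U\to U$ is a finite universal homeomorphism followed by a finite \'etale covering. We take the base point in $V_U$. By (b), the image of $\piF(V_U)$ in $\piF(U)$ contains the kernel of the map onto the group of a Galois closure of this covering. By (c), the image of $\piF(X)$ in $\piF(Y)$ therefore contains a normal subgroup with finite \'etale quotient. If $\piet(X)\to\piet(Y)$ is surjective, then by (a) this image maps onto the quotient, so it is the whole group. This proves part 1 for $\piF$, and hence for its quotient $\piprs$.

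If $\piet(X)\to\piet(Y)$ is an isomorphism, then $f^*$ is fully faithful by part 1. By Proposition \ref{essential}, it is essentially surjective on potentially regular singular bundles. The converse follows by passing to maximal pro-\'etale quotients. This proves part 2.

The existence of $V$ also shows that the image of $\piet(X)$ in $\piet(Y)$ is open. If $\piet(X)\to\piet(Y)$ is injective, then $f$ factors through a connected finite \'etale covering $h\colon Y_1\to Y$ with $\piet(X)\simeq\piet(Y_1)$. By part 2 we have $\piprs(X)\simeq\piprs(Y_1)$. Every potentially regular singular bundle $\GG$ on $Y_1$ is a direct summand of $h^*h_*\GG$. The bundle $h_*\GG$ is potentially regular singular, since on a Galois closure of $h$ it is a direct sum of pullbacks of $\GG$. Hence $\piprs(Y_1)\to\piprs(Y)$ is a closed immersion, which proves part 3.
\end{proof}

\end{document}
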